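# Newton polygons on the strata of Hilbert modular varieties at arbitrary primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Hilbert modular variety modulo an arbitrary prime $p$. We prove the strong Grothendieck conjecture on every irreducible component of every locus defined by Hodge polygons of iterates of Frobenius. We determine exactly which Newton polygons occur with a given Lie type and $a$-type, and the dimension of each resulting stratum. This answers a question of C.-F. Yu. The main tool is a stratification indexed by trees, whose dimensions and closure relations we compute.

## 1. Introduction

Let $\mathbf F$ be a totally real field of degree $g$, let $p$ be any prime, and let $k=\overline{\mathbb F}_p$. Let $X$ be the Deligne–Pappas space over $k$. It classifies $g$-dimensional abelian $O_{\mathbf F}$-varieties with an $O_{\mathbf F}$-linear prime-to-$p$ polarization and a fine prime-to-$p$ level structure. It is locally of finite type and of pure dimension $g$ [DP].

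For $v\mid p$, let $e_v$ and $f_v$ be the ramification index and residue degree, and put $n_v=e_vf_v$. The slopes of $A_x[v^\infty]$ are $m_v(x)/n_v$ and $1-m_v(x)/n_v$, where
$$m_v(x)\in S_v=\{0,1,\dots,\lfloor n_v/2\rfloor\}\cup\{n_v/2\}.$$
We call $m(x)=(m_v(x))_v\in S=\prod_vS_v$ the Newton polygon of $x$. The poset $S$ has rank function $\|m\|=\sum_v\lceil m_v\rceil$. For $Z\subset X$ put $Z^m=\{x\in Z:m(x)=m\}$.

By Grothendieck's specialization theorem, $\{x:m(x)\ge m\}$ is closed. The *strong Grothendieck conjecture* asserts that it is the closure of $X^m$.

### Previous results

Goren and Oort [GO] found the generic Newton polygon of each $a$-stratum when $p$ is unramified. Andreatta and Goren [AG] treated totally ramified $p$.

Yu [Y, Theorem 4] proved the strong Grothendieck conjecture when all $f_v=1$, and at points of the Rapoport locus of reduced $a$-number one. He bounded the generic Newton polygon of each $a$-stratum of the Rapoport locus and showed that the bound is attained for "spaced" $a$-types [Y, Theorem 3]. He observed that it is not attained in general, and asked for the sharp formula [Y, Remark 6.11].

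Hamacher proved the strong Grothendieck conjecture and the dimension formula for PEL Shimura varieties with good reduction [H1]. He extended both to Kisin–Pappas models with very special level [H2]. These results cover $X$ when $p$ is unramified, or odd and tamely ramified. They concern the Newton strata of the whole variety.

Other stratifications at ramified primes are studied in [YCO], [B] and [Mi]. Neupert [N] introduced the refinement of the Hodge stratification by iterates of Frobenius and related it to [GO] and [AG].

### The invariants

Fix $v$ and omit it from the notation when possible. Let $\pi$ be a uniformizer of $O_v$. For a perfect $k$-algebra $R$, the ring $O_v\otimes_{\mathbb Z_p}W(R)$ has $f$ factors. Number them by $\mathbb Z/f$ so that the Frobenius $\sigma$ carries factor $i+1$ to factor $i$. Write $\mathcal O_R$ for factor $0$.

At a geometric point $x$, the contravariant Dieudonné module $M=\bigoplus M^i$ of $A_x[v^\infty]$ is free of rank two. The submodule $FM^{i+1}\subset M^i$ has colength $e$ [Y, §2]. Put $L_i=F^iM^i\subset M^0[1/p]$ for $i\in\mathbb Z$, and $\Phi=F^f$. Then
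$$L_{i+1}\subset L_i\ \text{ has colength }e,\qquad \Phi L_i=L_{i+f}.\tag{1}$$

Let $\mathcal T_x$ be the Bruhat–Tits tree of homothety classes of lattices in $M^0[1/p]$. We write $\rho$ for the distance in any tree, and put
$$\delta_x(i,j)=\delta_{v,x}(i,j)=\rho([L_i],[L_j]).$$
Thus $\delta_x$ records the Hodge polygons of all iterates of $F$.

A *Hodge set* is a locally closed subset of $X$ for which membership depends only on $(\delta_{v,x})_v$. Examples are $X$, the Lie strata, the $a$-strata, the Newton strata, and their intersections.

### New results

**Theorem A.** *Let $Z$ be an irreducible component of the closure of a Hodge set, with generic Newton polygon $m^0$. For every $m\ge m^0$,*
$$\overline{Z^m}=\{x\in Z:m(x)\ge m\},$$
*and $Z^m$ is empty or of pure codimension $\|m\|-\|m^0\|$ in $Z$.*

*In particular, for all $\mathbf F$ and $p$, the strong Grothendieck conjecture holds for $X$, and $X^m$ has pure dimension $g-\|m\|$.*

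The *type* of $x$ at $v$ is $(d_i,c_i)_{i\in\mathbb Z/f}$, where
$$d_i=\delta_x(i,i+1),\qquad 2c_i=d_{i-1}+d_i-\delta_x(i-1,i+1).$$
These are integers satisfying
$$0\le d_i\le e,\qquad d_i\equiv e \pmod 2,\qquad 0\le c_i\le\min(d_{i-1},d_i).\tag{2}$$
The type is equivalent to the pair consisting of Yu's Lie type and $a$-type (§6.1). The Rapoport locus is given by $d_i=e$ for all $i$, and there $(c_i)$ is the $a$-type.

Put $\epsilon_i=(e-d_i)/2$. For $J\subset\mathbb Z/f$ define
$$w(J)=\sum_i\epsilon_i+\sum_{j\in J}d_j+\sum_{i\,:\ i-1\notin J,\ i\notin J}c_i ,
\qquad
\mu_v=\min\Big\{\frac n2,\ \min_Jw(J)\Big\}.$$
Let $I_v=\{\mu_v\}$ if $w$ has a unique minimizer. Otherwise let $I_v=\{a\in S_v:a\ge\mu_v\}$.

**Theorem B.** *Let $\tau$ consist of a type satisfying (2) at each $v\mid p$, and let $X_\tau$ be the corresponding stratum.*

1. *$X_\tau$ is nonempty, of pure dimension $\sum_{v,i}(d_{v,i}-c_{v,i})$.*
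2. *The set of Newton polygons occurring on $X_\tau$ is exactly $\prod_vI_v$.*
3. *Every irreducible component of $X_\tau$ has generic Newton polygon $\mu=(\mu_v)_v$.*
4. *For $m\in\prod_v I_v$, the set $X_\tau^m$ has pure codimension $\|m\|-\|\mu\|$ in $X_\tau$. Its closure in $X_\tau$ is $\bigcup_{m'\ge m}X_\tau^{m'}$.*

Part 3 answers Yu's question, since the exact $a$-stratum is dense in his $\mathscr M_{\ge\underline a}$.

For example, take $g=9$ and $e=f=3$, and work on the Rapoport locus. For the $a$-type $(2,2,0)$, only $m=3$ occurs. For $(2,1,0)$, the values $m=3,4,9/2$ occur, in dimensions $6,5,4$. Yu's bound is $m\ge2$ in both cases.

A *marked tree* is a tree $T$ with an automorphism $\phi$ and vertices $x_i$ $(i\in\mathbb Z)$ such that:

- $T$ is the convex hull of the $x_i$;
- $\phi x_i=x_{i+f}$;
- $\rho(x_i,x_{i+1})$ is at most $e$ and has the parity of $e$.

Put $\delta_T(i,j)=\rho(x_i,x_j)$ and $X_T=\{x:\delta_x=\delta_T\}$. Let $E(T)$ be the number of $\phi$-orbits of edges and $\ell(T)$ the translation length of $\phi$. Call $T$ *hyperbolic* if $\ell(T)>0$.

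**Theorem C.** *The locus $m_v<n/2$ is the disjoint union of the sets $X_T$, for the finitely many isomorphism classes of hyperbolic marked trees. Each such $X_T$ is nonempty, locally closed and of pure codimension $n-E(T)$. On it $m_v=(n-\ell(T))/2$, and*
$$\overline{X_T}=\{x:\ \delta_x(i,j)\le\delta_T(i,j)\text{ for all }i,j\}.$$

The last formula is a converse to semicontinuity for all iterates of Frobenius at once.

For the whole variety $X$, Theorem A adds the wildly ramified case and the ramified case with $p=2$ to [Y], [H1] and [H2]. To my knowledge, the general form of Theorem A, parts 2–4 of Theorem B, and Theorem C are new even for tame ramification. I do not claim part 1 of Theorem B as new (see [DP], [Y], [YCO]), but I include its proof.

The proofs use the folds of Stallings [Sl] and a version of the Pappas–Rapoport splitting model [PR]. The loci of §4 are modelled on the Goren–Oort cycles of Tian and Xiao [TX]. The use of purity in §5 follows Oort, Viehmann and Hamacher; see [V].

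## 2. Trees

A *morphism* of trees sends adjacent vertices to adjacent vertices. It does not increase distances. If it identifies no two distinct edges with a common vertex, then it is injective and isometric.

An automorphism $\phi$ has translation length $\ell=\lim_r\rho(u,\phi^ru)/r$. We recall the standard facts [Se, I.6]. The geometric realization contains a nonempty convex set $\operatorname{Min}\phi$ such that, for $r\ge1$,
$$\rho(u,\phi u)=\ell+2\rho(u,\operatorname{Min}\phi),\qquad
\rho(u,\phi^ru)\le(r-1)\ell+\rho(u,\phi u).\tag{3}$$
If $\ell=0$, then $\operatorname{Min}\phi$ is the fixed set. If $\ell>0$, it is a line, called the *axis*. In that case the inequality in (3) is an equality, and $\langle\phi\rangle$ acts freely on vertices and edges.

Let $s_r$ be maximal with $\Phi^rL_0\subset\pi^{s_r}L_0$. Then $\delta_x(0,rf)=rn-2s_r$, and $s_r/r\to m_v(x)$ by the Dieudonné–Manin classification. Hence
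$$\ell(\Phi)=n-2m_v(x).\tag{4}$$

To *fold* two edges $uu'$ and $uu''$ of a tree with automorphism $\phi$ is to identify $\phi^r(uu')$ with $\phi^r(uu'')$ for all $r\in\mathbb Z$. The result is again a tree. Indeed, each single identification turns a tree into a tree, and a cycle in the limit would appear after finitely many identifications. If the two edges lie in different orbits, the number of edge orbits drops by exactly one.

**Lemma 1.** *Let $T$ be a hyperbolic marked tree and $x$ a geometric point of $X$. There is an equivariant morphism $\psi:T\to\mathcal T_x$ with $\psi(x_i)=[L_i]$ for all $i$ if and only if $\delta_x\le\delta_T$.*

*Proof.* Necessity is clear. Suppose $\delta_x\le\delta_T$. Then $\ell(\Phi)\le\ell(T)$. Two-colour both trees, giving $x_0$ and $[L_0]$ the same colour. Both $\phi$ and $\Phi$ shift colours by $n$ modulo $2$.

The map $x_i\mapsto[L_i]$ is well defined, equivariant, colour-preserving and nonexpanding. We extend it one orbit at a time, keeping these properties. There are finitely many orbits, and the final map is a morphism.

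Let $u$ lie outside the current domain, and put $D=\rho(u,\phi u)$. Thus $D\ge\max(1,\ell(\Phi))$. Consider the following convex sets of vertices of $\mathcal T_x$, where $s$ runs through the current domain:
$$B_s=\{z:\rho(z,\psi s)\le\rho(u,s)\},\qquad C=\{z:\rho(z,\Phi z)\le D\}.$$

Any two $B_s$ meet, by the triangle inequality. Also
$$\rho(\psi s,\Phi\psi s)\le\rho(s,\phi s)\le D+2\rho(u,s).$$
Outside $C$, each step towards $\operatorname{Min}\Phi$ lowers the displacement by two. So $B_s$ meets $C$.

All these sets have a common vertex. To see this, fix a vertex $o$. The distances from $o$ to the sets are bounded, since every set meets one fixed ball. Take a farthest set $B^*$, and let $z$ be its vertex nearest to $o$. For any other set $B$, the geodesic from $o$ to a vertex of $B\cap B^*$ passes through $z$ and enters $B$ no later than $z$. Hence $z\in B$.

Suppose $z$ and $u$ have different colours. Then all the inequalities defining the $B_s$ are strict at $z$, so we may replace $z$ by any neighbour that lies in $C$. If $\Phi z\ne z$, such a neighbour exists because $C$ is convex and $\Phi$-stable. If $\Phi z=z$, then $n$ is even and $D\ge2$, so every neighbour lies in $C$.

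Now set $\psi(\phi^ru)=\Phi^rz$. Distances to the old domain are not expanded, because $z\in B_s$ for all $s$. By (3),
$$\rho(z,\Phi^rz)\le(r-1)\ell(\Phi)+D\le\rho(u,\phi^ru)\qquad(r\ge1).$$
So distances within the new orbit are not expanded either. ∎

## 3. Dieudonné modules

A *chain* is a sequence of $\mathcal O_k$-lattices $L_i$ in a two-dimensional space, together with a $\sigma^f$-linear bijection $\Phi$ satisfying (1). A *frame* is a sequence of bases $b_i$ of $L_i$, written as rows, with $b_{i+f}=\Phi b_i$. Its *transition matrices* are defined by $b_{i+1}=b_iA_i$. They satisfy $A_{i+f}=\sigma^f(A_i)$.

If the chain comes from a Dieudonné module, then $\beta_i=F^{-i}b_i$ is a basis of $M^i$, and
$$F\beta_{i+1}=\beta_i\,\sigma^{-i}(A_i).\tag{5}$$

**Lemma 2.** *Any collection of chains, one for each $v\mid p$, comes from a point of $X(k)$.*

*Proof.* The map $a\mapsto\sigma^f(a)/a$ is surjective on $\mathcal O_k^\times$. We can therefore choose a frame with $\det A_i=p$ for all $i$. Formula (5) then defines a Dieudonné module with $O_v$-action.

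If $\theta$ generates the inverse different of $O_v$, then $\operatorname{Tr}(\theta\det(\cdot,\cdot))$ is a principal quasi-polarization of this module. By [Y, Theorem 1], every quasi-polarized $p$-divisible group of height $2g$ over $k$ of this kind comes from a polarized abelian $O_{\mathbf F}$-variety. ∎

In the next lemma, $R=k[[t]]^{\rm perf}$. We regard $\mathcal D=\bigcup_r\mathcal O_k[t^{1/p^r}]$ as a subring of $\mathcal O_R$ through Teichmüller lifts.

**Lemma 3.** *Let $x\in X(k)$ have a frame with transition matrices $A_i$. Let $A_i(t)\in M_2(\mathcal D)$ satisfy*
$$A_i(0)=A_i,\qquad\det A_i(t)=\det A_i,\qquad A_{i+f}(t)=\sigma^f(A_i(t)).$$
*Then $x$ and its frame extend to an $R$-point of $X$ with a frame whose transition matrices are the $A_i(t)$.*

*Proof.* Put $W=W(k)$ and $t=s^{p^r}$, with $\sigma(s)=s^p$. For large $r$, formula (5) applied to the $A_i(t)$ gives a matrix $\mathsf F\in M_2(O_v\otimes W[s^p])$. Its determinant is constant and equals $p$ times a unit. Hence $\mathsf V=p\mathsf F^{-1}$ is integral.

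We construct a connection by the usual iteration, which goes back to Faltings. The map $\mathsf F$ is horizontal for $\partial=d/ds+\Gamma$ precisely when
$$\Gamma=-\frac1p\frac{d\mathsf F}{ds}\,\mathsf V+s^{p-1}\,\mathsf F\,\sigma(\Gamma)\,\mathsf V.$$
The first term on the right is integral because $\mathsf F$ is a polynomial in $s^p$. It has trace zero because $\det\mathsf F$ is constant. So the right side is an $s$-adic contraction of $\mathfrak{sl}_2(O_v\otimes W[[s]])$, and it has a fixed point $\Gamma$.

Modulo $p$, the Frobenius pullback of this connection is $d/ds$, whose $p$-th power is zero. Since $\mathsf F$ and $\mathsf V$ are horizontal, $\partial^p$ modulo $p$ takes values in $\ker\mathsf V=\operatorname{im}\mathsf F$ and kills $\operatorname{im}\mathsf F$. Thus the connection is topologically quasi-nilpotent, and we have a Dieudonné crystal over $k[[s]]$ with $O_v$-action.

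The polarization form at $x$ is the trace of a multiple of the determinant [Y, 2.5]. Its constant extension is compatible with $\mathsf F$ and $\partial$, because $\det\mathsf F$ is unchanged and $\operatorname{tr}\Gamma=0$.

The crystalline Dieudonné functor over $k[[s]]$ is an anti-equivalence for every $p$ [dJ, Main Theorem 1]. We therefore obtain a deformation of $A_x[v^\infty]$ with its action and polarization. Take the constant deformation at the other primes above $p$. The Serre–Tate theorem gives a map $\operatorname{Spec}k[[s]]\to X$, and its perfection is the required point. ∎

The next lemma says that the primes above $p$ behave independently. Say that a closed subset $H'\subset H$ has *codimension at least $r$ everywhere* if it meets each irreducible component of $H$ in codimension at least $r$.

**Lemma 4.** *For each $v$, let $H'_v\subset H_v$ be Hodge sets defined by conditions on $\delta_v$ alone. Suppose $H'_v$ is closed in $H_v$, of codimension at least $r_v$ everywhere. Then $\bigcap H'_v$ has codimension at least $\sum r_v$ everywhere in $\bigcap H_v$.*

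*Proof.* The completed local rings of an irreducible variety are equidimensional. So these properties can be tested after completing at closed points.

By Serre–Tate, $\widehat{\mathcal O}_{X,x}=\widehat\bigotimes_vR_v$, where $R_v$ is the deformation ring of $A_x[v^\infty]$ with its structures. The completions of $H_v$ and $H'_v$ are inverse images of closed subsets of $\operatorname{Spec}R_v$.

Since $k$ is algebraically closed, a completed tensor product of complete local Noetherian domains with residue field $k$ is a domain, and dimensions add. Thus the irreducible components of a product of closed subsets are the products of their components. Codimensions add in each such product. ∎

## 4. Proof of Theorem C

### 4.1. Refined chains

Let $\mathcal H^i$ be the $(v,i)$-component of the first de Rham cohomology of the universal abelian scheme. It is locally free of rank two over $\mathcal O_X[\pi]/(\pi^e)$ [R, Lemme 1.3]. Its quotient by the image of Frobenius is a vector bundle of rank $e$.

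Let $q:Y\to X$ be the projective scheme of $\pi$-stable full flags in these $f$ quotients. The map $q$ is surjective. A geometric point of $Y$ is a point of $X$ together with lattices $\Lambda_j$ $(j\in\mathbb Z)$ such that
$$\Lambda_{j+1}\subset\Lambda_j\ \text{ has colength one},\qquad\Lambda_{ei}=L_i,\qquad\Phi\Lambda_j=\Lambda_{j+n}.$$

**Lemma 5.** *Each condition $\rho([\Lambda_a],[\Lambda_b])\le r$ is closed on $Y$. Let $|a-a'|=|b-b'|=1$. On the locus $[\Lambda_a]=[\Lambda_b]$, the condition $[\Lambda_{a'}]=[\Lambda_{b'}]$ is locally the vanishing of one function.*

*Proof.* Work on a small affine open $\operatorname{Spec}R'$ of the perfection of $Y$. The $L_i$ are free over $\mathcal O_{R'}$. So are the $\Lambda_j$, since each is the inverse image of a line subbundle of $\Lambda_{j-1}/\pi\Lambda_{j-1}$.

For $a\le b$, the matrix of $\Lambda_b\subset\Lambda_a$ has determinant $\pi^{b-a}$ times a unit. At any point the distance is $b-a-2h$, where $h$ is the least valuation of an entry. An upper bound on the distance is therefore the vanishing of finitely many Teichmüller coefficients.

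On the perfect closed subscheme where the distance is zero, we have $\Lambda_b=\pi^{(b-a)/2}\Lambda_a$. The two neighbours then give two line subbundles of the rank two bundle $\Lambda_a/\pi\Lambda_a$. Their equality is one equation. ∎

Since $q$ is proper and surjective, each condition $\delta_x(i,j)\le r$ is closed on $X$.

Let $\mathbb L$ be the line with vertex set $\mathbb Z$, automorphism $j\mapsto j+n$ and marked vertices $x_i=ei$. A *quotient* is a tree $T$ with an automorphism $\phi$ of positive translation length and a surjective equivariant morphism $\mathbb L\to T$, written $j\mapsto y_j$.

For a quotient $T$, let $Y_T\subset Y$ be the closed set where $y_a=y_b$ implies $[\Lambda_a]=[\Lambda_b]$. Its geometric points are the pairs $(x,\psi)$, where $\psi:T\to\mathcal T_x$ is an equivariant morphism with $\psi(y_{ei})=[L_i]$. Let $Y_T^\circ$ be the subset where $\psi$ is injective.

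### 4.2. Unfolding

**Lemma 6.** *For distinct edges $uu'$ and $uu''$ of a quotient $T$, the closed set $\psi(u')=\psi(u'')$ is nowhere dense in $Y_T$. Consequently $Y_T^\circ$ is open and dense in $Y_T$.*

*Proof.* Let $(x,\psi)$ be a $k$-point of this closed set. We construct a generization in $Y_T$ that lies outside it.

For each vertex $z$ of $T$, choose a basis $\gamma_z$ of a lattice in the class $\psi(z)$, with $\gamma_{\phi z}=\Phi\gamma_z$. This is possible because $\langle\phi\rangle$ acts freely. For adjacent $z,z'$ write $\gamma_{z'}=\gamma_zB_{zz'}$.

The vertex $\psi(u')$ determines a line in $k^2$, by means of the basis $\gamma_u$. Choose
$$h(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{or}\quad h(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}$$
so that $h(t)$ moves this line. Put
$$B_{uu'}(t)=h(t)B_{uu'},\qquad B_{u'u}(t)=B_{u'u}\,h(t)^{-1}.$$
On the translate of this edge by $\phi^r$, apply $\sigma^{rf}$ to these matrices. On all other edges leave the matrices unchanged.

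There are integers $r_j=r_{j+n}$ such that $\pi^{r_j}\gamma_{y_j}$ is a basis of $\Lambda_j$. Put
$$C_j(t)=\pi^{r_{j+1}-r_j}B_{y_jy_{j+1}}(t).$$
This matrix differs from $C_j(0)$ by a left or right factor in $\mathrm{SL}_2(\mathcal D)$. So it is integral, with constant determinant of valuation one.

Apply Lemma 3 to $A_i(t)=C_{ei}(t)\cdots C_{ei+e-1}(t)$. The factors $C_j(t)$ lift the resulting $R$-point of $X$ to an $R$-point of $Y$ through $(x,\psi)$.

If $y_a=y_b$ with $a<b$, then the walk from $y_a$ to $y_b$ is closed in a tree, so its edge matrices cancel. Thus $C_a(t)\cdots C_{b-1}(t)$ is scalar, and the $R$-point lies in $Y_T$.

At the generic point, in the deformed basis at $u$, the images of $u'$ and $u''$ are spanned by the columns of $h(t)B_{uu'}$ and $B_{uu''}(t)$. The oriented edge $(u,u'')$ is not a translate of $(u,u')$, by freeness. So $B_{uu''}(t)$ differs from $B_{uu''}$ at most by a right factor in $\mathrm{SL}_2(\mathcal D)$, and it spans the same lattice. The image of $u'$ has moved and that of $u''$ has not. This proves the first assertion.

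The second assertion follows because there are finitely many orbits of pairs of edges with a common vertex. ∎

### 4.3. Closure relations

Let $T$ be a hyperbolic marked tree. Join $x_i$ to $x_{i+1}$ by a walk of length $e$, periodically in $i$. This makes $T$ a quotient. By Lemma 1,
$$q(Y_T)=\{x:\delta_x\le\delta_T\}.$$

Any two vertices of $T$ lie on a geodesic between marked vertices. Hence $\psi$ is injective exactly when $\delta_x=\delta_T$, and in that case it is unique. So $Y_T^\circ$ is the inverse image of $X_T$ in $Y_T$, and it maps bijectively to $X_T$ on geometric points.

As $q$ is proper, $X_T$ is open in the closed set $q(Y_T)$, and $Y_T^\circ\to X_T$ is a homeomorphism. By Lemma 6, $X_T$ is dense in $q(Y_T)$. This proves the closure formula.

For nonemptiness, put $\Pi=\begin{pmatrix}0&1\\ \pi&0\end{pmatrix}$. Apply Lemma 2 to the chain $L_i=\Pi^{ei}\mathcal O_k^2$ with $\Phi=\Pi^n\sigma^f$. At the resulting point $\delta_x$ takes values in $\{0,1\}$, so $\delta_x\le\delta_T$ by parity. Thus $\overline{X_T}$ is nonempty, and so is $X_T$.

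### 4.4. Dimensions

For $T=\mathbb L$, the dense open set $Y_{\mathbb L}^\circ\subset Y$ is homeomorphic to an open subset of $X$. Hence $Y$ has pure dimension $g$.

For general $T$, factor the quotient map into folds:
$$\mathbb L=T_0\to T_1\to\dots\to T_r=T.$$
To do so, as long as $T_j\to T$ is not injective, fold two edges with a common vertex and the same image. They lie in different orbits, because $\langle\phi\rangle$ acts freely on the edges of $T$. Each fold removes one edge orbit, so $r=n-E(T)$.

By Lemmas 5 and 6, $Y_{T_{j+1}}$ is nowhere dense in $Y_{T_j}$ and is locally defined there by one equation. Krull's principal ideal theorem shows that $Y_T$ has pure dimension $g-r$. The same is then true of $X_T$.

The factorization also shows that there are finitely many $T$. Finally, at any point $x$ the convex hull of the $[L_i]$ is a marked tree, determined up to isomorphism by $\delta_x$. Together with (4), this gives the remaining assertions of Theorem C. ∎

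## 5. Proof of Theorem A

For a hyperbolic marked tree put $m(T)=(n-\ell(T))/2$, which is an integer.

**Lemma 7.** *Let $a\in S_v$ with $a\ge m(T)$. The set $\{x\in\overline{X_T}:m_v(x)\ge a\}$ has dimension at most $\dim X_T-(\lceil a\rceil-m(T))$.*

*Proof.* We use induction on $r=\lceil a\rceil-m(T)$. The case $r=0$ is trivial. If $r=1$, the set misses the dense open set $X_T$.

Let $r\ge2$, so that $\ell(T)\ge3$. For $x$ in the set, take $\psi:T\to\mathcal T_x$ as in Lemma 1. Since $\ell(\Phi)<\ell(T)$, the map $\psi$ is not injective on the axis. It therefore identifies two consecutive edges of the axis.

Fold these two edges. The remaining edges of the axis form a line, which $\phi$ translates by $\ell(T)-2>0$. Let $T'$ be the convex hull of the marked vertices in the folded tree. Then
$$m(T')=m(T)+1,\qquad\delta_x\le\delta_{T'}\le\delta_T.$$
By Theorem C, $x\in\overline{X_{T'}}$ and $X_{T'}\subset\overline{X_T}\setminus X_T$. In particular $\dim X_{T'}\le\dim X_T-1$. Only finitely many $T'$ occur, and the induction hypothesis applies to each. ∎

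Let $\eta$ be the generic point of $Z$, and put $H_v=\{x:\delta_{v,x}\le\delta_{v,\eta}\}$. By semicontinuity, a generization of $\eta$ in $\bigcap H_v$ has the same invariants $\delta_v$ as $\eta$. It thus lies in the given Hodge set, and so equals $\eta$. Hence $Z$ is an irreducible component of $\bigcap H_v$.

Fix $m\ge m^0$. The locus $m_v(x)\ge m_v$ has codimension at least $\lceil m_v\rceil-\lceil m_v^0\rceil$ everywhere in $H_v$. This is trivial if $m_v^0=n_v/2$. Otherwise $H_v=\overline{X_T}$ is equidimensional by Theorem C, and Lemma 7 applies. Lemma 4 now gives
$$\dim Z^m\le\dim Z-\|m\|+\|m^0\|.\tag{6}$$

We use the purity theorem [dJO, Theorem 4.1]. It says that on an irreducible variety, the locus where the Newton polygon of a $p$-divisible group differs from its generic value is empty or of pure codimension one.

Let $x\in Z$ with $m(x)\ge m$. Choose a chain $m^0<m^1<\dots<m^r=m$ in $S$ with $r=\|m\|-\|m^0\|$. We construct irreducible closed sets $Z_j\ni x$, of codimension $j$ in $Z$, with generic Newton polygon $m^j$.

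Start with $Z_0=Z$. Suppose $m^{j+1}$ and $m^j$ differ at $v$. Apply purity to $A[v^\infty]$ on $Z_j$. It gives an irreducible divisor $Z_{j+1}\ni x$ whose generic Newton polygon $m'$ satisfies $m'\ge m^{j+1}$. By (6), $\|m'\|\le\|m^0\|+j+1$. Therefore $m'=m^{j+1}$.

The set $Z_r$ shows that $x\in\overline{Z^m}$, which proves the closure formula. Together with (6), it also shows that $Z^m$ has pure codimension $r$.

Finally, $X_{\mathbb L}$ is open and dense in $X$ for each $v$. So $m^0=0$ on every component of $X$, and the last assertion of Theorem A follows. ∎

## 6. Proof of Theorem B

### 6.1. A normal form

Put $D_i=\operatorname{diag}(1,\pi^{d_i})$. By elementary divisors we can choose a frame with
$$A_i=\pi^{\epsilon_i}U_iD_i,\qquad U_i\in \mathrm{GL}_2(\mathcal O_k).\tag{7}$$
The same is possible locally on the perfection of a Lie stratum, since $\pi^{-\epsilon_i}A_i$ is integral there and locally has a unit entry.

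The number $c_i$ is the least valuation of an entry of $D_{i-1}U_iD_i$. If $(U_i)_{11}$ is not a unit, then both off-diagonal entries of $U_i$ are units. Hence
$$c_i=\min\{\operatorname{ord}_\pi(U_i)_{11},\ d_{i-1},\ d_i\}.\tag{8}$$

We can now compare with Yu's invariants, up to relabelling the indices. The Lie type is given by the exponents $\{\epsilon_i,e-\epsilon_i\}$ of $M^{i+1}/VM^i\cong L_{i+1}/pL_i$. The $a$-type is given by those of
$$(M/(F,V)M)^i\cong L_i/(L_{i+1}+pL_{i-1}).$$
This module is presented by the columns of $A_i$ and of $\pi^{\epsilon_{i-1}}\operatorname{diag}(\pi^{d_{i-1}},1)$. Taking minors shows that its exponents are
$$\min(\epsilon_{i-1},\epsilon_i)\quad\text{and}\quad\max(\epsilon_{i-1},\epsilon_i)+c_i.$$

### 6.2. Part 1

Nonemptiness follows from (7), (8) and Lemma 2.

The Lie stratum $X_d$ has pure dimension $\sum d_{v,i}$ ([DP]; see [Y, 2.3]). Let $X_{d,\ge c}\subset X_d$ be the closed set where all $c_{v,i}(x)\ge c_{v,i}$. Obtain $c'$ from $c$ by adding one to a single entry $c_i<\min(d_{i-1},d_i)$. By (8), $X_{d,\ge c'}$ is locally cut out in $X_{d,\ge c}$ by one Teichmüller coefficient.

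It is also nowhere dense there. At any of its $k$-points $(U_i)_{12}$ is a unit. Apply Lemma 3 with
$$U_i(t)=U_i\begin{pmatrix}1&0\\ \pi^{c_i}t&1\end{pmatrix}.$$
This gives a generization in $X_{d,\ge c}\setminus X_{d,\ge c'}$.

By induction, $X_{d,\ge c}$ has pure dimension $\sum(d_{v,i}-c_{v,i})$, and $X_\tau$ is open and dense in it.

### 6.3. Removing the Frobenius twist

Define a *linear chain* in the same way as a chain, but with $\Phi$ linear. It has a type, and we put $m=(n-\ell(\Phi))/2$. This number is the least valuation of an eigenvalue, so
$$m=\min\{n/2,\ \operatorname{ord}_\pi\operatorname{tr}\Phi\}.\tag{9}$$

**Lemma 8.** *Chains and linear chains of a given type realize the same values of $\ell(\Phi)$.*

*Proof.* Start with a chain of either kind. If $\ell(\Phi)=0$, let $\xi$ be a fixed point of $\Phi$ in the geometric realization of the tree. Otherwise let $\xi$ be the attracting end of the axis.

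The convex hull of $[L_{-1}]$, $[L_0]$ and $\xi$ lies in the convex hull $\Delta$ of three distinct ends. Ends correspond to lines in the vector space. Choose a basis $u_1,u_2$ such that the three lines are spanned by $u_1$, $u_2$ and $u_1+u_2$.

Let $\Theta$ act on coordinates in this basis by $\sigma^f$ if $\Phi$ is linear, and by $\sigma^{-f}$ otherwise. Then $\Theta$ fixes the three ends, hence all of $\Delta$. It preserves the volumes of lattices, so it fixes $L_{-1}$ and $L_0$.

Put $\Phi'=\Phi\Theta$. Then $\Phi'L_{-1}=L_{f-1}$ and $\Phi'L_0=L_f$. So $L_{-1},\dots,L_f$ extend to a $\Phi'$-periodic chain of the other kind, with the same type.

If $\ell(\Phi)=0$, then $\Phi'$ fixes $\xi$. Otherwise $\Phi'$ agrees with $\Phi$ on a ray of the axis going to $\xi$. In both cases $\ell(\Phi')=\ell(\Phi)$. ∎

### 6.4. Part 2

By Lemmas 2 and 8, it suffices to find the values of (9) on linear chains of a given type at one prime. Formulas (7) and (8) also hold for linear chains. Write
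$$U_i=\begin{pmatrix}\pi^{c_i}z_i^{00}&z_i^{01}\\ z_i^{10}&z_i^{11}\end{pmatrix}.$$

A tuple $z\in\mathcal O_k^{4f}$ defines a linear chain of the given type exactly when its reduction lies in the nonempty open set $\Omega\subset k^{4f}$ defined by these conditions:

- if $c_i=0$, then $z_i^{00}z_i^{11}-z_i^{01}z_i^{10}\ne0$;
- if $c_i>0$, then $z_i^{01}z_i^{10}\ne0$;
- if $c_i<\min(d_{i-1},d_i)$, then $z_i^{00}\ne0$.

Let $\chi_J$ be the indicator function of $J$. Expanding the trace of $A_0\cdots A_{f-1}$ gives
$$\operatorname{tr}\Phi=\sum_{J\subset\mathbb Z/f}\pi^{w(J)}\prod_iz_i^{\chi_J(i-1)\,\chi_J(i)}=\pi^{w_0}P(z),\qquad w_0=\min_Jw(J).$$
Here the superscripts are pairs of indices. Distinct sets $J$ give distinct monomials, and the reduction $\bar P$ is the sum of the monomials of the minimizers. In particular $\bar P\ne0$, so the valuation $w_0$ occurs.

**Case 1: there is a unique minimizer $J$.** We show that each variable in its monomial is nonzero on $\Omega$. Regard $j$ as the edge joining the vertices $j$ and $j+1$ of a cycle, and recall that $c_j,c_{j+1}\le d_j$.

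- Suppose $i-1,i\in J$. Removing $i$ changes $w$ by at most $c_{i+1}-d_i\le0$. This contradicts uniqueness, so this case does not occur.
- Suppose exactly one of $i-1,i$ lies in $J$. If $c_i=0$, removing it does not increase $w$. So $c_i>0$, and $z_i^{01}z_i^{10}\ne0$ on $\Omega$.
- Suppose $i-1,i\notin J$. If $c_i=d_j$ for some $j\in\{i-1,i\}$, adding $j$ does not increase $w$. So $c_i<\min(d_{i-1},d_i)$, and $z_i^{00}\ne0$ on $\Omega$.

Thus $P(z)$ is always a unit, and only $m=\mu_v$ occurs.

**Case 2: there are several minimizers.** Then $\bar P$ is not a monomial, so it has an irreducible factor $Q$ that is not a multiple of a variable.

The polynomial $\bar P$ has degree one in each block of four variables. Hence it is squarefree, and $Q$ is not one of the irreducible quadrics in the definition of $\Omega$. A general point of $Q=0$ therefore lies in $\Omega$ and is a smooth point of $\bar P=0$.

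Lift such a point to $\mathcal O_k^{4f}$. Some partial derivative of $P$ is a unit there, and $P$ has degree one in that variable. By changing this variable within its residue class, we can give $P$ any value in $\pi\mathcal O_k$. So every valuation $\ge w_0$ occurs. By (9), the set of values of $m$ is $I_v$.

### 6.5. Parts 3 and 4

Let $H_v$ be the locus with the prescribed type at $v$. We claim that $m_v=\mu_v$ on a dense open subset of $H_v$. This is clear if $m_v=n/2$ throughout $H_v$, so assume otherwise.

Take a line with vertices $x_i$ at successive distances $d_i$, with the translation $x_i\mapsto x_{i+f}$. At each $x_i$, fold together the two adjacent segments of length $c_i$. Call the resulting marked tree $T$.

For $x\in H_v$, the path made of the geodesics from $[L_i]$ to $[L_{i+1}]$ factors through $T$. Thus $\delta_x\le\delta_T$, and $T$ is hyperbolic. By construction,
$$\delta_T(i,i+1)\le d_i,\qquad\delta_T(i-1,i+1)\le d_{i-1}+d_i-2c_i.$$
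Since $H_v$ is nonempty, both are equalities. Theorem C now gives $X_T\subset H_v\subset\overline{X_T}$.

So $m_v$ is constant on a dense open subset of $H_v$. By semicontinuity this constant is the least value of $m_v$ on $H_v$, which is $\mu_v$ by §6.4. This proves the claim.

By Lemma 4, the locus $m_v>\mu_v$ is nowhere dense in $X_\tau=\bigcap_vH_v$. This proves part 3. Part 4 follows from part 3 and Theorem A, since the Hodge set $X_\tau$ is open in its closure. ∎

**Remark.** The closure formula of Theorem C needs hyperbolicity. For $g=e=2$, the type $(d,c)=(2,2)$ determines $\delta$, and this $\delta$ dominates that of the type $(0,0)$. Both strata are nonempty and zero-dimensional, so the second is not in the closure of the first.

## 7. Iwahori level

Let $X_0(v)$ be the special fibre of Pappas's moduli space with $\Gamma_0(v)$-structure [P]. The strong Grothendieck conjecture can fail for it, because it can have entirely supersingular components [Sm]. It does hold one component at a time. For related results on Iwahori double cosets, see [MV].

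**Theorem D.** *The closure and codimension formulas of Theorem A hold when $Z$ is an irreducible component of $X_0(v)$, or of the closure of a Kottwitz–Rapoport stratum in $X_0(v)$.*

*Proof.* Let $X'$ be the product over $X$ of the $f$ bundles $\mathbb P(\mathcal H^i/\pi\mathcal H^i)$. It has pure dimension $g+f$. Its points carry sublattices $L'_i\subset L_i$ of colength one, with $\Phi L'_i=L'_{i+f}$. On $X'$, let $\delta_v$ record all distances among the $[L_i]$ and $[L'_j]$.

The natural map $X_0(v)_{\rm red}\to X'$ is proper and injective on geometric points. Its image is given by $L'_{i+1}\subset L'_i$, that is, by $\rho([L'_i],[L'_{i+1}])\le e$ for all $i$. So $X_0(v)$ is homeomorphic to a closed Hodge set of $X'$.

A Kottwitz–Rapoport stratum prescribes the relative positions of consecutive oriented edges $([L_i],[L'_i])$. These positions are determined by distances, so such a stratum is also a Hodge set. It remains to extend the two formulas of Theorem A to $X'$.

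Give marked trees additional marked vertices $x'_i$, adjacent to $x_i$, with $\phi x'_i=x'_{i+f}$. Replace $\mathbb L$ by the line with one leaf attached at each $x_i$; it has $n+f$ edge orbits. Replace $Y$ by $Y\times_XX'$. The lemmas change as follows.

- In Lemma 1, the extension starts from all the marked vertices.
- In Lemma 4, $R_v$ is replaced by a power series ring over it in $f$ variables.
- In Lemma 5, the $L'_i$ are included among the lattices. They too are inverse images of line subbundles.
- In Lemma 6, the deformed matrices on the edges $x_ix'_i$ define the deformed lattices $L'_i$.

With these changes, §§4.3–4.4 give the closure formula and pure codimension $n+f-E(T)$ in $X'$. The argument of §5 uses only these two facts, Lemmas 1 and 4, and purity. It therefore gives the two formulas of Theorem A on $X'$. ∎
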